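# Attainable Geometric Phases and Minimal Dephasing in a Driven Harmonic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven harmonic oscillator whose frequency depends on the state of a qubit register traces a different phase-space loop for each frequency. Here we determine which combinations of phases and dephasing such loops can produce, for any number of qubits and any loss rate $\kappa$, without an adiabatic approximation. The answer is a matrix positivity condition, which fixes the smallest error of a geometric phase gate to first order in $\kappa$. Two-body phases have no error floor, whereas the optimal process infidelity of a controlled-controlled-$Z$ gate is $\pi\kappa/16\chi$, where $2\chi$ is the frequency shift per qubit. We construct pulses that apply any phase depending on the number of excited qubits within a time $3\pi/\chi$, with error at most $\pi\Theta\kappa/\chi$ for phases spanning an interval $\Theta$. Neither figure depends on the number of qubits. Longer pulses approach half this error bound, and that constant is optimal.

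---

A quantum state carried around a closed path retains a phase set by the geometry of the path, whether the motion is slow [1] or fast [2]. For a displaced harmonic oscillator this phase measures an area in phase space [3], a fact exploited in trapped-ion gates [4]. Pechal *et al.* [5] observed it in a microwave resonator, with one dispersively coupled qubit serving as the interferometer. They confirmed the area law for slow loops. Fast loops showed phase corrections and, except at particular durations, left the qubit entangled with the resonator.

With several qubits, the same effect gives the resonator-induced phase gate [6,7]. Its two-qubit form has been improved by pulses that empty the resonator [6], by leakage-aware design [8] and by squeezed light [9]. Controlled phases on up to four qubits have been demonstrated by blocking the drive with a third qubit level [10]. For purely dispersive coupling to $N$ qubits, many-body phases can be assembled from successive loops [11]. The closest earlier result is that of Johnsson *et al.* [12], who reverse the sign of one collective level with $N/2$ loops, in a time proportional to $N$, and find numerically a fidelity bound independent of $N$. Arbitrary collective phases have also been obtained from repeated adiabatic pulses, with an error that grows with $N$ in a model including spontaneous emission [13]. Other schemes use a two-level mediator [14,15]. To our knowledge, neither the attainable set of phases and dephasing nor the optimal error over all drives has been determined.

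Here we solve both problems for a linear resonator with a classical drive. We first characterize what closed loops can produce and derive from this the minimal gate error. We then evaluate that error for two- and three-body phases. Finally, we give pulses for arbitrary collective phases whose duration and error are both independent of $N$. All results are analytic.

In a rotating frame, with $\hbar=1$ and the qubit energies removed, the Hamiltonian is

$$H=\sum_{s=1}^{d}\omega_s\Pi_s\,a^\dagger a+\tfrac12\left[\varepsilon(t)a^\dagger+\varepsilon^*(t)a\right].\tag{1}$$

The projector $\Pi_s$ selects the register states with resonator frequency $\omega_s$, and the $\omega_s$ are distinct. Our main example is the *ladder* of $N$ qubits with equal shifts $\Delta=2\chi>0$. There $\omega_m=m\Delta$, where $m=0,\dots,N$ counts the excited qubits, and $d=N+1$. The resonator starts in the vacuum and decays at rate $\kappa$ into a zero-temperature bath.

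In branch $s$ the field remains coherent, with amplitude obeying

$$i\dot\alpha_s=\lambda_s\alpha_s+\varepsilon/2,\qquad\lambda_s=\omega_s-i\kappa/2.\tag{2}$$

At time $T$, the register coherence between $s$ and $r$ has been multiplied by $\exp(i\gamma_{sr}-\Gamma_{sr})$, where [6,16]

$$i\gamma_{sr}-\Gamma_{sr}=-i(\omega_s-\omega_r)G_{sr},\qquad G_{sr}=\int_0^T\alpha_s\alpha_r^*\,dt.\tag{3}$$

The Gram matrix $G$ is positive semidefinite. We call its diagonal entries $D_s=\int|\alpha_s|^2dt$ the photon *doses*.

Define $z_s=-\frac12\int\varepsilon^*\alpha_s\,dt$ and the vectors $b_s=(\sqrt\kappa\,\alpha_s(\cdot),\alpha_s(T))$ in $L^2\oplus\mathbb C$. Inner products are antilinear in the first argument. Integrating $d(\alpha_s\alpha_r^*)/dt$ with Eq. (2) gives $i\gamma_{sr}-\Gamma_{sr}=\langle b_r,b_s\rangle+i(z_s-z_r^*)$. The case $s=r$ fixes $\operatorname{Im}z_s$, so

$$\Gamma_{sr}=\tfrac12\|b_s-b_r\|^2,\qquad\gamma_{sr}=\operatorname{Re}(z_s-z_r)+\operatorname{Im}\langle b_r,b_s\rangle.\tag{4}$$

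We call a drive *closed* if every $\alpha_s(T)$ vanishes. The same integration then yields

$$(\lambda_s-\lambda_r^*)\,G_{sr}=z_r^*-z_s.\tag{5}$$

For $\kappa=0$, $z_s$ is real and equals the phase $\varphi_s$ acquired in branch $s$. This is twice the signed area of the loop in the frame rotating at $\omega_s$, the non-adiabatic geometric phase of Refs. [4,17]. The Gram matrix is then a *Loewner matrix* of the phases,

$$L_{sr}=-\frac{\varphi_s-\varphi_r}{\omega_s-\omega_r}\quad(s\ne r),\qquad L_{ss}=D_s.\tag{6}$$

Our first result is that there are no further restrictions. *For any $\kappa\ge0$, a positive definite matrix $G$ is produced by a smooth closed drive of finite duration if and only if it satisfies Eq. (5) for some complex numbers $z_s$.* In particular, without loss, given phases and doses are attainable when the matrix (6) is positive definite and unattainable when it has a negative eigenvalue.

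Only sufficiency remains to be shown. For any smooth $f$ supported in $(0,T)$, the functions

$$\varepsilon=2\prod_r(i\partial_t-\lambda_r)f,\qquad\alpha_s=\prod_{r\ne s}(i\partial_t-\lambda_r)f\tag{7}$$

solve Eq. (2) and give a closed drive, as in the readout pulses of Ref. [18]. Take $f=T^{-1/2}h(t/T)e^{-i\nu t}$ with $\int|h|^2=1$ and $\nu$ real. As $T\to\infty$, $G$ tends to $v(\nu)v(\nu)^\dagger$, where $v_s(\nu)=\prod_{r\ne s}(\nu-\lambda_r)$. Closed drives can be rescaled and concatenated, so their Gram matrices form a convex cone. The closure of this cone contains all nonnegative combinations of these single-tone matrices.

We now decompose $G$ into tones, adapting a standard argument from Pick–Loewner interpolation [19]. Choose a basis $u_s$ of $\mathbb C^d$ with $\langle u_r,u_s\rangle=G_{sr}$, and a vector $e$ with $\langle e,u_s\rangle=z_s$. Define an operator $M$ by $Mu_s=\lambda_su_s-e$. Equation (5) states precisely that $\langle u_r,Mu_s\rangle=\langle Mu_r,u_s\rangle$, so $M$ is Hermitian.

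In an orthonormal eigenbasis of $M$, with eigenvalues $\nu_k$, the components satisfy $(\lambda_s-\nu_k)u_{sk}=e_k$. For fixed $k$, the column $(u_{sk})_s$ is therefore proportional to $v(\nu_k)$. This includes the case $\nu_k=\lambda_s$, where both are supported on $s$ alone. Hence $G$ is a nonnegative combination of $d$ tones and lies in the closure of the cone. The positive definite solutions of Eq. (5) form an open subset of the real linear space of its Hermitian solutions. A finite-dimensional convex set contains the interior of its closure, so they are all attained exactly.

For the single qubit of Ref. [5], Eqs. (3) and (7) give $\Gamma_{10}=2\kappa\chi^2\int|f|^2dt$ and

$$\gamma_{10}=-2\chi\left[\int\left(|\dot f|^2+(\omega_0\omega_1+\kappa^2/4)|f|^2\right)dt+2(\omega_0+\omega_1)A_f\right],$$

where $A_f$ is the signed area enclosed by $f$. Comparing $f$ with its mirror image $f^*$ thus isolates an exact area law at every speed. No residual entanglement remains, and dephasing comes from photon loss alone.

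We turn to the error of a target gate $\sum_se^{i\varphi_s}\Pi_s$. A pure input with populations $p_s$, possibly entangled with a reference, has fidelity

$$F_p=\sum_{s,r}p_sp_r\,e^{-\Gamma_{sr}}\cos(\gamma_{sr}-\varphi_s+\varphi_r).$$

The error $\mathcal E$ may be either the worst case $\max_p(1-F_p)$ or the process infidelity, for which $p_s$ is proportional to the rank of $\Pi_s$. For a real symmetric matrix $L$, put

$$V_p(L)=\tfrac12\sum_{s,r}p_sp_r(L_{ss}+L_{rr}-2L_{sr}),\tag{8}$$

and let $V(L)$ be its maximum over $p$ or its value at the fixed $p$, respectively. For the real part of a Gram matrix, $V_p$ is the time-integrated variance of the field amplitude over the branches.

A *lift* of $\varphi$ is any vector $\tilde\varphi_s=\varphi_s+2\pi k_s$ with integer $k_s$. Let $V_*$ be the infimum of $V(L)$ over all positive semidefinite Loewner matrices of all lifts. For a given lift and $p$, this is a semidefinite program in the $d$ diagonal entries.

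Our second result identifies $V_*$ with the optimal error. *For a fixed register and target, with the infimum taken over all drives and durations, closed or not,*

$$\kappa V_*-O(\kappa^{3/2})\le\inf\mathcal E\le\kappa V_*.\tag{9}$$

*The upper bound holds for every $\kappa$.*

For the upper bound, add a small multiple of the identity to a nearly optimal $L$. By the first result, a closed lossless drive $\varepsilon$ realizes this matrix, with trajectories $\alpha_s$. In the lossy resonator, apply $\varepsilon+i\kappa c$, where $c(t)$ is a convex combination of these trajectories. The extra term turns the master equation into one with the original Hamiltonian and the jump operator $J=\sqrt\kappa\,(a-c)$.

Let $\psi$ be the ideal joint state and $\tilde\psi$ the unnormalized state with no jumps. Set $X=|\langle\psi,\tilde\psi\rangle|$ at time $T$ and $\ell=\int\|J\psi\|^2dt$. We have $\frac d{dt}\langle\psi,\tilde\psi\rangle=-\frac12\langle J\psi,J\tilde\psi\rangle$ and $\int\|J\tilde\psi\|^2dt=1-\|\tilde\psi(T)\|^2\le1-X^2$. The Cauchy–Schwarz inequality gives $(1-X)^2\le\ell(1-X^2)/4$, whence $1-X^2\le\ell(1+X)^2/4\le\ell$. Since $F_p\ge X^2$,

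$$1-F_p\le\kappa\sum_sp_s\int|\alpha_s-c|^2dt.\tag{10}$$

For fixed $p$, choose $c=\sum_sp_s\alpha_s$. For the worst case, choose the center of the smallest ball in $L^2$ containing all $\alpha_s$; its squared radius is $\max_pV_p$. In both cases $\mathcal E\le\kappa V(L)$.

For the lower bound it suffices to consider drives with $\mathcal E\le(V_*+1)\kappa$. Every term of $1-F_p$ is nonnegative. Using a strictly positive $p$, we find $\Gamma_{sr}=O(\kappa)$ and $\gamma_{sr}=\varphi_s-\varphi_r+O(\sqrt\kappa)$ modulo $2\pi$, with constants independent of the drive. Moreover, Eq. (4) gives

$$|\gamma_{sr}-\gamma_{s1}+\gamma_{r1}|=|\operatorname{Im}\langle b_r-b_1,b_s-b_1\rangle|\le2\sqrt{\Gamma_{s1}\Gamma_{r1}}=O(\kappa).$$

A single lift therefore serves for all pairs:

$$\gamma_{sr}=\tilde\varphi_s-\tilde\varphi_r+O(\sqrt\kappa).\tag{11}$$

By Eq. (3), the positive semidefinite matrix $\operatorname{Re}G$ agrees off the diagonal with a Loewner matrix of $\tilde\varphi$ up to $O(\sqrt\kappa)$. Correcting these entries and adding $O(\sqrt\kappa)$ to the diagonal preserves positivity, so $V(\operatorname{Re}G)\ge V_*-O(\sqrt\kappa)$. Finally, Eq. (4) implies $\Gamma_{sr}\ge\frac\kappa2\int|\alpha_s-\alpha_r|^2dt$, and hence

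$$1-F_p\ge\sum_{s,r}p_sp_r(1-e^{-\Gamma_{sr}})\ge[1-O(\kappa)]\,\kappa\,V_p(\operatorname{Re}G).\tag{12}$$

This proves Eq. (9).

On the ladder, two observations simplify the evaluation of $V_*$. First, adding a quadratic polynomial in $m$ to the phases adds a matrix of the form $\xi_m+\xi_{m'}$ to $L$, with the diagonal adjusted accordingly. This changes neither $V$ nor the quadratic form of $L$ on vectors whose entries sum to zero. Second, the lift $\tilde\varphi_m-2\pi km$ adds $2\pi k/\Delta$ to all entries. For large $k$, this makes $L$ positive definite whenever it is positive definite on zero-sum vectors. Only positivity on those vectors therefore matters. Quadratic phases, which are products of one- and two-qubit gates, consequently have $V_*=0$. This is the known suppression of two-qubit dephasing by a strong, far-detuned drive [6,7].

Three-body phases behave differently. *The optimal process infidelity of the controlled-controlled-$Z$ (CCZ) gate is*

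$$\inf\mathcal E=\frac{\pi\kappa}{16\chi}\left[1-O\!\left(\sqrt{\kappa/\chi}\right)\right].\tag{13}$$

*The lower bound persists for unequal and time-dependent shifts bounded by $2\chi$ per qubit, and thus for any sequence of ideal echo pulses.*

To see this, label the states by $\sigma\in\{\pm1\}^3$, with $\omega_\sigma=\sum_j\chi_j(t)\sigma_j$ up to a common term and $|\chi_j|\le\chi$. In Eq. (3) the frequency difference now stands under the integral. The derivations of Eqs. (4), (11) and (12) are unchanged. Introduce the weight

$$Y(\sigma,\sigma')=\sigma_1\sigma_2\sigma_3\Big(1+\sum_j\sigma_j\sigma_j'\Big).$$

Let $k,l$ denote the two indices other than $j$. Checking the cases $\sigma_j'=\pm\sigma_j$ shows that

$$Y\,(\omega_\sigma-\omega_{\sigma'})=\sum_j\chi_j(1-\sigma_j\sigma_j')(\sigma_k\sigma_l'+\sigma_l\sigma_k').$$

Expand $\alpha_\sigma=\sum_{B\subseteq\{1,2,3\}}\hat\alpha_B\prod_{j\in B}\sigma_j$, and let a bar denote the uniform average over $\sigma$ and $\sigma'$. Then

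$$\overline{Y\gamma}=-2\sum_j\int\chi_j\operatorname{Re}\left(\hat\alpha_k\hat\alpha_l^*-\hat\alpha_{jk}\hat\alpha_{jl}^*\right)dt.$$

The mean amplitude $\hat\alpha_\emptyset$, which a strong drive can make large without causing dephasing, has dropped out. Since $2|xy|\le|x|^2+|y|^2$, we obtain $|\overline{Y\gamma}|\le2\chi\int\sum_{B\ne\emptyset}|\hat\alpha_B|^2dt=2\chi V_p$, with $p$ uniform on the eight states.

On the other hand, $\overline{Y(\tilde\varphi_\sigma-\tilde\varphi_{\sigma'})}=\theta/8$, where $\theta=\sum_\sigma\sigma_1\sigma_2\sigma_3\tilde\varphi_\sigma$ is the three-body phase. Thus

$$V_p\ge\frac{|\theta|}{16\chi}.\tag{14}$$

This is exact for closed lossless drives, and holds up to $O(\sqrt\kappa)$ whenever Eq. (11) does. Every lift of CCZ has $|\theta|\ge\pi$, so Eq. (12) gives the lower bound in Eq. (13).

To approach the bound with equal, constant shifts, take the lift $\tilde\varphi_m=-\pi m(m-1)(m-2)/6$. It has a Loewner matrix $L_{mm'}=\pi mm'/6\Delta+\xi_m+\xi_{m'}+\eta\delta_{mm'}$, which is positive definite on zero-sum vectors for any $\eta>0$. The variance of $m$ is $3/4$, so $V_p\to\pi/8\Delta=\pi/16\chi$ as $\eta\to0$. Equation (9) completes the proof.

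On a longer ladder, Eq. (14) applies to any four consecutive levels, with $\theta$ the third difference of the lift. By the first result it applies equally to positive semidefinite Loewner matrices. If all third differences are multiples of $2\pi$, some lift is quadratic. The worst-case $V_*$ therefore vanishes *exactly* for products of one- and two-qubit phase gates.

Although all other gates have an error floor, it does not grow with the register. *If the frequencies are separated by at least $\Delta$ and the phases lie in an interval of length $\Theta$, then*

$$V_*\le\pi\Theta/\Delta.\tag{15}$$

Indeed, the off-diagonal part of $L$ is a commutator of $\operatorname{diag}(\varphi_s)$ with the matrix having entries $1/(\omega_s-\omega_r)$ and zero diagonal. The first has norm at most $\Theta/2$ after subtracting a constant. The second has norm at most $\pi/\Delta$, by the Montgomery–Vaughan form of Hilbert's inequality [20]. Setting every $D_s=\pi\Theta/\Delta$ thus makes $L$ positive semidefinite, and $V\le\max_sD_s$.

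For a sign flip on a single level of the ladder, the off-diagonal part has only one nonzero row and column. Summing the squares of its entries gives $V_*\le\pi^2/(\sqrt3\Delta)$, and $V_*\le\pi^2/(\sqrt6\Delta)$ for the multiply controlled $Z$ gate. These worst-case bounds improve on the process-fidelity bound $e^{-\pi^2\kappa/\Delta}$ found numerically in Ref. [12].

So far the duration has been unrestricted. On the ladder, the bound (15) can be approached in a time independent of $N$. *For every $N$, every set of phases spanning an interval $\Theta$ and every integer $q\ge3$, there is a train of at most $q(N+1)$ displacement kicks that, without loss, closes all loops and produces these phases exactly, up to a common constant. Its duration, doses and worst-case error at any $\kappa$ satisfy*

$$T<\frac{2\pi q}{\Delta},\qquad D_m=\frac{\pi\Theta}{\Delta\cos(\pi/q)},\qquad\mathcal E\le\frac{\pi\Theta\kappa}{\Delta\cos(\pi/q)}.\tag{16}$$

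Apply displacements $\beta_j$ at times $j\tau$, with $\tau=2\pi/(d\Delta)$, and let $x_m=\omega_m\tau=2\pi m/d$. Write the power spectrum of the train as

$$S(x)=\Big|\sum_j\beta_je^{ijx}\Big|^2=\sum_lS_le^{ilx},\qquad\Phi(x)=\operatorname{Im}\sum_{l>0}S_le^{ilx}.$$

Loop $m$ closes if $S(x_m)=0$. The composition law of displacements then gives it the phase $\Phi(x_m)$. For a closed loop, the photon number after kick $k$ is $-\sum_{j'\le k<j}\beta_j\beta_{j'}^*e^{i(j-j')x_m}$. Summing over $k$ gives $D_m=-\tau\Phi'(x_m)$.

By the Fejér–Riesz theorem [21], every nonnegative trigonometric polynomial of degree less than $qd$ is the spectrum of at most $qd$ kicks. It remains to choose $S$. We start from Fejér's extremal polynomial [21], shifted by a quarter period:

$$Q(y)=\sum_nQ_ne^{iny}\propto\Big|\sum_{j=1}^{q-1}i^j\sin(\pi j/q)\,e^{ijy}\Big|^2.$$

It has degree $q-2$ and $Q_1=iQ_0\cos(\pi/q)$. We normalize it so that $Q_1=i\Theta/2$. The polynomial $K(y)=|1-e^{iy}|^2Q(y)$ is nonnegative and vanishes at $y=0$. Its coefficients $K_n=2Q_n-Q_{n-1}-Q_{n+1}$ obey

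$$\sum_{n\ge1}K_n=Q_1-Q_0,\qquad\sum_{n\ge1}nK_n=-Q_0.$$

Center the target phases so that $|\varphi_m|\le\Theta/2$, and interpolate them by

$$w(x)=\sum_{m=0}^{N}\frac{2\varphi_m}{\Theta}\left[\frac{\sin(d(x-x_m)/2)}{d\sin((x-x_m)/2)}\right]^2.$$

The squared factors are Fejér kernels of degree $d-1$ and sum to one. Hence $|w|\le1$, $w(x_m)=2\varphi_m/\Theta$ and $w'(x_m)=0$. Now set

$$S(x)=\frac{1+w(x)}2K(dx)+\frac{1-w(x)}2K(-dx).\tag{17}$$

This polynomial is nonnegative, has degree less than $qd$ and vanishes at every $x_m$. Since the degree of $w$ is below $d$, multiplication by $w$ does not mix the positive and negative harmonics of $K(\pm dx)$. Therefore

$$\Phi(x)=\sum_{n\ge1}\left[\operatorname{Re}K_n\sin(ndx)+w(x)\operatorname{Im}K_n\cos(ndx)\right].$$

It follows that $\Phi(x_m)=w(x_m)\operatorname{Im}Q_1=\varphi_m$ and $D_m=\tau dQ_0=\pi\Theta/[\Delta\cos(\pi/q)]$. Equation (10) with $c=0$ gives the error bound in Eq. (16).

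With $q=3$, any sign pattern depending on the number of excitations, including Toffoli-type and majority gates, takes a time $3\pi/\chi$ and has error at most $\pi^2\kappa/\chi$. Over this interval the resonator holds $\pi/3$ photons on average, regardless of $N$. Replacing each kick by the same narrow smooth pulse preserves lossless closure and changes the phases and doses arbitrarily little.

*The constant $\pi$ in Eq. (15) is optimal.* Take $d=2n$ and the step $\varphi_m=\Theta$ for $m<n$, $\varphi_m=0$ otherwise. We show that, for $0<\Theta\le0.2$, the worst-case $V_*$ tends to $\pi\Theta/\Delta$ as $n\to\infty$.

A lift whose difference from $\varphi$ is not a quadratic polynomial has a third difference of magnitude at least $2\pi-2\Theta$. By Eq. (14), it has $V\ge(2\pi-2\Theta)/8\Delta>\pi\Theta/\Delta$. It thus suffices to treat $\varphi$ itself, with $L$ nonnegative on zero-sum vectors.

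Number the levels on each side by their distance $i=1,\dots,n$ from the step. The off-diagonal entries of $L$ vanish within each side and equal $\Theta/[\Delta(i+j-1)]$ across the step. Choose $p_i=1/(2ih_n)$ on both sides, with $h_n=\sum_{i\le n}1/i$. Let $\zeta_i=\pm\sqrt{p_i(1-p_i)}$, with opposite signs on the two sides. Then $\zeta^TL\zeta\ge0$, and the unknown doses cancel in $V_p(L)-\zeta^TL\zeta$. This leaves

$$V_p(L)\ge\frac{2\Theta}{\Delta}\sum_{i,j=1}^n\frac{|\zeta_i\zeta_j|-p_ip_j}{i+j-1}.$$

We have $|\zeta_i\zeta_j|\ge(1-1/(2h_n))/(2h_n\sqrt{ij})$, and comparison with an integral gives $\sum_{i,j}(ij)^{-1/2}/(i+j-1)\ge\pi\ln n-O(1)$. The first part of the sum is therefore at least $\pi/2-o(1)$. The second is $O(h_n^{-2})$ by Hilbert's inequality. Together with Eq. (15), this proves the claim.

Even non-classical light cannot reduce the dose by much. Allow arbitrary register-independent unitary control of the lossless resonator and of ancillas, starting from any register-independent state. The branch states obey

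$$\frac d{dt}\langle\psi_r,\psi_s\rangle=-i(\omega_s-\omega_r)\langle a\psi_r,a\psi_s\rangle.$$

For an exact step gate, the positive semidefinite matrix $\int\langle a\psi_r,a\psi_s\rangle dt$ therefore has two diagonal blocks containing only the doses. Up to a phase, its off-diagonal block is $2\sin(\Theta/2)/\Delta$ times the Hilbert matrix $1/(i+j-1)$, whose norm tends to $\pi$. Positivity requires

$$\max_mD_m\ge[2\pi-o(1)]\sin(\Theta/2)/\Delta.$$

This is an adversary argument of the kind used for ordered search [22]. For large $N$ and $q$, the doses in Eq. (16) are thus optimal among all these protocols for small steps. For the majority gate, $\Theta=\pi$, they are within a factor $\pi/2$ of optimal.

The positivity of one matrix has given us the attainable phases and dephasing of a driven oscillator, the optimal error of its gates, and the benchmark for pulses whose cost does not grow with the register. These conclusions concern the model (1), which omits Kerr terms and intrinsic qubit decoherence. The two-body and CCZ optima are approached at large photon dose, and the kick trains require equal shifts and a bandwidth of order $N\Delta$. The error floors do not cover squeezed inputs, feedback or general qubit rotations. In particular, Eq. (13) marks the loss error below which a CCZ gate must use such resources, for example by being compiled from two-qubit gates. Extending the matrix criterion to squeezed fields and to weakly nonlinear resonators remains open.

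---

[1] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[2] Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).

[3] S. Chaturvedi, M. S. Sriram, and V. Srinivasan, J. Phys. A **20**, L1071 (1987).

[4] D. Leibfried *et al.*, Nature **422**, 412 (2003).

[5] M. Pechal *et al.*, Phys. Rev. Lett. **108**, 170401 (2012).

[6] A. W. Cross and J. M. Gambetta, Phys. Rev. A **91**, 032325 (2015).

[7] H. Paik *et al.*, Phys. Rev. Lett. **117**, 250502 (2016).

[8] M. Malekakhlagh, W. Shanks, and H. Paik, Phys. Rev. A **105**, 022607 (2022).

[9] S. Puri and A. Blais, Phys. Rev. Lett. **116**, 180501 (2016).

[10] C. Song *et al.*, Nat. Commun. **8**, 1061 (2017).

[11] X. Wang and P. Zanardi, Phys. Rev. A **65**, 032327 (2002).

[12] M. T. Johnsson, N. R. Mukty, D. Burgarth, T. Volz, and G. K. Brennen, Phys. Rev. Lett. **125**, 190403 (2020).

[13] S. Jandura, V. Srivastava, L. Pecorari, G. K. Brennen, and G. Pupillo, arXiv:2303.13127.

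[14] P.-T. Fong and H.-K. Lau, arXiv:2508.20261.

[15] B. Baran, T. Calarco, J. O'Sullivan, M. M. Müller, and F. Motzoi, arXiv:2610.03064.

[16] J. Gambetta *et al.*, Phys. Rev. A **74**, 042318 (2006).

[17] S.-L. Zhu and Z. D. Wang, Phys. Rev. Lett. **91**, 187902 (2003).

[18] F. Motzoi, L. Buchmann, and C. Dickel, arXiv:1809.04116.

[19] K. Löwner, Math. Z. **38**, 177 (1934); W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).

[20] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[21] L. Fejér, J. Reine Angew. Math. **146**, 53 (1916).

[22] P. Høyer, J. Neerbek, and Y. Shi, Algorithmica **34**, 429 (2002).
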